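\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{nota}[thm]{Notation}
\newtheorem{sub}[thm]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\kb}{\overline{k}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}

\title{Stable reduction of hyperbolic curves over discrete valuation fields via minimal regular models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Deligne and Mumford showed that stable reduction of a curve is detected by its Jacobian when the residue field is algebraically closed.
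Nagamachi extended this to pointed curves and arbitrary residue fields by developing a theory of log regular models.
We give a short direct proof of his theorem.
It takes place on an ordinary minimal regular model, and uses neither log geometry, nor the stable reduction theorem, nor the case of an algebraically closed residue field.
Imperfect residue fields are handled by one estimate for the Euler characteristic of a nilradical.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a discrete valuation ring $O_K$ with field of fractions $K$ and residue field $k$, and a smooth proper geometrically connected curve $C$ of genus $g$ over $K$.
Denote its Jacobian by $J$.
One says that $J$ has \emph{stable reduction} if the identity component of the special fiber of its N\'eron model is semi-abelian.
Deligne and Mumford related this condition to models of $C$:

\begin{thm}[{\cite[Theorem (2.4)]{DM}}]
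\label{DMthm}
If $k$ is algebraically closed and $g\geq2$, stable reduction of $C$ is equivalent to stable reduction of $J$.
\end{thm}

Let $D\subset C$ be a closed subscheme which is finite \'etale of rank $r\geq 0$ over $K$.
We call $D$ \emph{unramified} if the normalization of $\Spec O_K$ in $D$ is \'etale over $O_K$.
Our purpose is to give a new proof of the following theorem of Nagamachi, in which $O_K$ is arbitrary.

\begin{thm}[{\cite[Corollary 0.3 and Theorem 3.15]{Nag}}]
\label{main}
Assume $2g+r-2>0$.
Then $(C,D)$ has stable reduction (cf.\,\ref{stable}) if and only if $J$ has stable reduction and $D$ is unramified.
\end{thm}

For a regular model $X$ of $C$, let $a$ be the sum of the geometric genera of the components of the geometric special fiber $X_{\kb}$, and $t$ the number of independent loops in $X_{\kb}$ (cf.\,Notation \ref{at}).
Up to routine steps, Theorem \ref{main} is a combination of two statements.

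\begin{thm}
\label{two}
Assume that $O_K$ is strictly henselian, and let $X$ be a regular model of $C$.
\begin{enumerate}
\item
$J$ has stable reduction if and only if $a+t=g$.
\item
Assume that $X$ is minimal, and that $g\geq2$ or $C(K)\neq\emptyset$.
If $a+t=g$, then $X_{\kb}$ is \emph{nodal}, i.e., reduced with at most ordinary double points.
\end{enumerate}
\end{thm}

The proof is related to earlier work as follows.
\begin{enumerate}
\item
As reported in \cite{Nag}, the criterion for arbitrary $k$ was stated without proof in \cite[Proposition 1.14]{Sai2}.
The proof in \cite{Nag} is a reduction to Theorem \ref{DMthm}.
A regular model can become singular when the residue field is extended inseparably, so that reduction needs other models.
It relies on Saito's theorem on log smooth reduction, a characterization of log regular surface singularities, and the construction and base change theory of minimal log regular models.
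We extend scalars only in the special fiber, and need none of these results.
We do not reprove that theory, which is of independent interest.
\item
Another approach to such questions is to take a stable model over a Galois extension of $K$ and descend it.
For algebraically closed residue fields, see \cite[Lemme 5.16]{Des} and the argument with the moduli stack in \cite[Theorem 2.3(iii)]{BBWZ}.
That approach presupposes the stable reduction theorem for curves.
Here, as in \cite{DM}, the latter is instead a consequence of the criterion and of Grothendieck's theorem for abelian varieties.
\item
The plan of comparing $J$ with the special fiber and then applying intersection theory is that of \cite{DM}.
Theorem \ref{two}.1 is classical in substance (cf.\,\cite[Exp.\,IX]{SGA7}, \cite{Sai1}).
We include a proof which needs neither a rational point nor a perfect residue field, and which avoids Raynaud's comparison of Picard functors with N\'eron models.
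\item
Comparing the genus of $X_k$ with that of $(X_k)_{\red}$ is an idea from \cite{DM} and \cite{AW}.
It also appears in the chapter ``Semistable Reduction'' of \cite{Stacks}, where $k$ is arbitrary but $K$ is enlarged so that $C$ has a rational point.
Treating an inseparable extension in steps of degree $p$ is a familiar device as well (cf.\,\cite{Tate}, \cite{Sch}).
The ingredient that we have not found in the literature is the use of the embedding (\ref{embedding}) below.
\end{enumerate}

Let us outline the proof of Theorem \ref{two}.2.
The point is to show that $X_{k'}$ is reduced for every finite extension $k'/k$.
The equality $a+t=g$ implies that the nilradical $\cN$ of $O_{X_{k'}}$ satisfies $\chi(\cN)\geq0$.
On the other hand, minimality and the adjunction formula give $\chi(\cI_A)<0$ for the ideals $\cI_A$ of suitable divisors $A$ in $X_k$.
Take $k'$ as small as possible with $\cN\neq0$.
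If $k'=k$, then $\cN$ is such an ideal.
Otherwise $k'$ has degree $p$ over a field $k_1\supset k$, and $\cN$ embeds in $(\cI_A\otimes_k k_1)^{\oplus(p-1)}$ with cokernel of finite length.
In both cases $\chi(\cN)<0$, a contradiction.

Section \ref{jacsection} proves Theorem \ref{two}.1, and Section \ref{fibersection} proves Theorem \ref{two}.2.
Section \ref{stablesection} adds the marked points and deduces Theorem \ref{main}.

\subsection{Notations and Conventions}

Let $p\geq0$ be the characteristic of $k$, $\kb$ an algebraic closure of $k$, and $l\neq p$ a prime.
Let $O_K^{sh}$ be the strict henselization of $O_K$, $K^{sh}\subset K^{\sep}$ its field of fractions, and $I_K=\Gal(K^{\sep}/K^{sh})$.
We fix an isomorphism $\Z_l(1)\simeq\Z_l$ over $O_K^{sh}$ and omit Tate twists.
For coherent sheaves on a proper curve over a field $F$, we put $\chi_F=\dim_FH^0-\dim_FH^1$.
We use basic \'etale cohomology (the Kummer sequence, proper base change, and duality for smooth curves) and the following standard facts, all valid for any residue field.

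\begin{sub}[Stable curves]
\label{stable}
A \emph{stable curve of type $(g,r)$} over a scheme $T$, where $2g+r-2>0$, is a pair $(\cC,\cD)$ as follows.
The scheme $\cC$ is proper and flat over $T$, and its geometric fibers are connected nodal curves of arithmetic genus $g$.
The closed subscheme $\cD$ lies in the smooth locus and is finite \'etale of rank $r$ over $T$.
Each smooth rational component of a geometric fiber contains at least three points which are nodes or lie in $\cD$.
We say that $(C,D)$ has \emph{stable reduction} if it is the generic fiber of a stable curve over $O_K$.
\begin{itemize}
\item[(S1)]
The sheaf $\omega_{\cC/T}(\cD)$ is relatively ample, and the scheme of isomorphisms between two stable curves is finite over $T$ (\cite[Theorems (1.2) and (1.11)]{DM}, \cite[\S\S1--2]{Kn}).
\item[(S2)]
A stable curve marked by $s+1$ sections, with $2g+s-2>0$, has a contraction to a stable curve marked by the first $s$ sections.
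The contraction is an isomorphism on smooth fibers (\cite[Proposition 2.1]{Kn}).
\end{itemize}
\end{sub}

\begin{sub}[Regular models]
\label{regular}
A \emph{regular model} of $C$ is a regular scheme $X$, projective and flat over $O_K$, with generic fiber $C$.
It is \emph{minimal} if it contains no exceptional curve of the first kind.
A minimal regular model exists (\cite[Tags 0C2W and 0C5P]{Stacks}).
The fiber $X_k=\sum_{i=1}^n m_iF_i$ is geometrically connected, and $\chi_k(O_{X_k})=1-g$.
We call divisors supported on $X_k$ \emph{vertical}, and compute intersection numbers over $k$.
Thus $(\cL\cdot X_k)=\deg\cL|_C$ for every $\cL\in\Pic(X)$.
Put $\omega=\omega_{X/O_K}$.
\begin{itemize}
\item[(R1)]
A vertical divisor $B$ satisfies $(B\cdot X_k)=0$ and $(B\cdot B)\leq0$.
Equality holds if and only if $B\in\Q X_k$ (\cite[Theorem 9.1.23]{Liu}).
\item[(R2)]
If $0\leq A\leq X_k$, then $-2\chi_k(O_A)=(A\cdot A)+(\omega\cdot A)$ (\cite[Theorem 9.1.37]{Liu}).
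\item[(R3)]
If $X$ is minimal and $(F_i\cdot F_i)<0$, then $(\omega\cdot F_i)\geq0$ (\cite[Proposition 9.3.10]{Liu}).
\item[(R4)]
Every point of $C(K)$ extends to a section of the smooth locus of $X$ over $O_K$ (\cite[Proposition 3.1/2]{BLR}).
\end{itemize}
\end{sub}

\begin{sub}[Grothendieck's criterion]
\label{criterion}
For an abelian group $M$, put $V_lM=(\varprojlim M[l^j])\otimes\Q$.
Let
\[
V=V_lJ(K^{\sep})=H^1(C_{K^{\sep}},\Q_l).
\]
Then $J$ has stable reduction if and only if $I_K$ acts trivially on $V/V^{I_K}$ (\cite[Exp.\,IX, Proposition 3.5]{SGA7}, \cite[Theorem 7.4/6]{BLR}).
The cup product $\langle\,,\rangle$ is an $I_K$-invariant nondegenerate alternating form on $V$, so $(V^{I_K})^{\perp}=\sum_{\sigma\in I_K}(\sigma-1)V$.
The criterion therefore reads $(V^{I_K})^{\perp}\subset V^{I_K}$.
\end{sub}

\section{Jacobians and special fibers}
\label{jacsection}

This section expresses the reduction type of $J$ in terms of a regular model.
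We assume that $O_K$ is strictly henselian and fix a regular model $X$ of $C$.

\subsection{The geometric special fiber}

\begin{nota}
\label{at}
Put $Y=X_{\kb}$.
Since $\kb/k$ is purely inseparable, $Y\to X_k$ is a universal homeomorphism.
Let $\nu:\widetilde Y=\coprod_{i=1}^nY_i\to Y_{\red}$ be the normalization, with $Y_i$ lying over $F_i$.
For a closed point $y\in Y$, let $b_y$ be the number of points of $\nu^{-1}(y)$.
We put
\[
a=\sum_i g(Y_i),\qquad t=\sum_y(b_y-1)-n+1.
\]
\end{nota}

\begin{lem}
\label{curve}
\begin{enumerate}
\item
The map $H^j(Y,\Q_l)\to\bigoplus_iH^j(Y_i,\Q_l)$ is bijective for $j=2$.
For $j=1$, it is surjective and its kernel has dimension $t$.
\item
If $Y'\subset Y$ is a closed subscheme containing $Y_{\red}$, then $\dim H^1(O_{Y'})\geq a+t$.
\item
Assume that $Y$ is reduced.
Then $a+t=g$ if and only if $Y$ is nodal.
\end{enumerate}
\end{lem}

\begin{proof}
The cokernel of $\Q_l\to\nu_*\Q_l$ is a skyscraper sheaf of dimension $b_y-1$ at $y$.
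The long exact sequence gives assertion 1.

Let $\delta_y$ be the length at $y$ of $\nu_*O_{\widetilde Y}/O_{Y_{\red}}$.
In the same way, we obtain
\begin{equation}
\label{delta}
\dim H^1(O_{Y_{\red}})=a+t+\sum_y(\delta_y-b_y+1).
\end{equation}
The functions in $(\nu_*O_{\widetilde Y})_y$ which take a single value on $\nu^{-1}(y)$ form a subring of codimension $b_y-1$ containing $O_{Y_{\red},y}$.
Hence $\delta_y\geq b_y-1$, with equality if and only if
\begin{equation}
\label{axes}
\widehat O_{Y_{\red},y}\simeq\kb[[x_1,\dots,x_{b_y}]]/(x_ix_j\mid i\neq j).
\end{equation}
Since $H^1(O_{Y'})\to H^1(O_{Y_{\red}})$ is surjective, assertion 2 follows.

If $Y$ is reduced, the left side of (\ref{delta}) is $g$.
So $a+t=g$ if and only if (\ref{axes}) holds at every $y$, and it remains to see that (\ref{axes}) forces $b_y\leq2$.
As a Cartier divisor on a regular scheme, $X_k$ is Gorenstein, and hence so is $Y$.
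The quotient of (\ref{axes}) by the nonzerodivisor $\sum x_i$ is thus an Artinian Gorenstein ring.
Its maximal ideal has square zero and dimension $b_y-1$, while its socle has dimension $1$.
Therefore $b_y\leq2$.
\end{proof}

\subsection{Inertia invariants}

\begin{lem}
\label{invariants}
Restriction induces an isomorphism $H^1(X,\Q_l)\simeq V^{I_K}$.
\end{lem}

\begin{proof}
Let $P\subset\Pic(X)$ be the group of classes of degree $0$ on every $F_i$.
It contains all torsion classes.
Since $H^0(X,O_X)^{*}=O_K^{*}$ is $l$-divisible, the Kummer sequence identifies our map with $V_lP\to V_lJ(K)$.
It suffices to show that the kernel and the cokernel of $P\to J(K)$ are killed by a positive integer.

A class in the kernel is represented by a vertical divisor, which lies in $\Q X_k$ by (R1).
As $X_k$ is principal, the class is killed by $m_1$.

For the cokernel, choose a finite separable extension of $K$, of degree $d$ say, over which $C$ has a point.
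Any $x\in J(K)$ is represented by a line bundle over this extension, and its norm represents $dx$.
Since $X$ is regular, the norm extends to some $\cL\in\Pic(X)$.
The vector $((\cL\cdot F_i))_i$ lies in
\[
\Lambda=\Big\{(c_i)\in\Z^n\Bigm|\sum m_ic_i=0\Big\}.
\]
By (R1), the vectors coming from vertical divisors form a subgroup of finite index $e$ in $\Lambda$.
Thus $\cL^{\otimes e}(B)\in P$ for some vertical $B$, and $de$ kills the cokernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}.1]
By proper base change, $H^j(X,\Q_l)=H^j(Y,\Q_l)$.
Lemma \ref{curve}.1 then identifies $H^2(X,\Q_l)$ with $\Q_l^n$, and $c_1(\cL)$ with $(\deg\cL|_{Y_i})_i$.
We have $(\cL\cdot F_i)=e_i\deg\cL|_{Y_i}$, where $e_i\geq1$ is the multiplicity of $(F_i)_{\kb}$.
Chern classes span $\Q_l^n$: by (R1) those of vertical divisors span a hyperplane, and an ample class lies outside it.
Since $\deg\cL|_C=\sum m_i(\cL\cdot F_i)$, the restriction map
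\[
\Q_l^n=H^2(X,\Q_l)\to H^2(C_{K^{\sep}},\Q_l)=\Q_l
\]
is $(z_i)\mapsto\sum m_ie_iz_i$.
Consequently, for $u,v\in H^1(X,\Q_l)=V^{I_K}$,
\[
\langle u,v\rangle=\sum_i m_ie_i\,\langle u|_{Y_i},v|_{Y_i}\rangle_{Y_i}.
\]
The right side comes from a nondegenerate form on $\bigoplus_iH^1(Y_i,\Q_l)$.
So Lemma \ref{curve}.1 gives
\[
\dim V^{I_K}=2a+t,\qquad \dim\big(V^{I_K}\cap(V^{I_K})^{\perp}\big)=t.
\]
Hence $(V^{I_K})^{\perp}\subset V^{I_K}$ if and only if $2g-(2a+t)=t$.
We conclude by \ref{criterion}.
\end{proof}

\section{Special fibers of minimal regular models}
\label{fibersection}

Throughout this section, the hypotheses of Theorem \ref{two}.2 are in force: $O_K$ is strictly henselian, $X$ is minimal, $a+t=g$, and either $g\geq2$ or $C(K)\neq\emptyset$.
Note that every finite extension of $k$ is purely inseparable.

\subsection{Two estimates for Euler characteristics}

\begin{lem}
\label{positive}
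For every finite extension $k'/k$, the nilradical $\cN$ of $O_{X_{k'}}$ satisfies $\chi_{k'}(\cN)\geq0$.
\end{lem}

\begin{proof}
Put $W=(X_{k'})_{\red}$ and $k''=H^0(W,O_W)$, a finite field extension of $k'$.
Since $k''/k'$ is purely inseparable, $W\otimes_{k''}\kb$ is a closed subscheme of $Y$ containing $Y_{\red}$.
Lemma \ref{curve}.2 gives $\dim_{k''}H^1(O_W)\geq a+t=g$.
Therefore
\[
\chi_{k'}(O_W)\leq[k'':k'](1-g)\leq1-g=\chi_{k'}(O_{X_{k'}}).
\]
The second inequality is clear if $g\geq1$.
If $g=0$, then $C(K)\neq\emptyset$, so $W$ has a $k'$-point and $k''=k'$.
The lemma follows from $O_W=O_{X_{k'}}/\cN$.
\end{proof}

\begin{lem}
\label{negative}
Write $X_k=A+B$ with $A,B$ effective and $B\neq0$.
Assume that $X_k$ is not smooth over $k$ at any generic point of $B$.
Then the ideal $\cI_A\subset O_{X_k}$ of $A$ satisfies $\chi_k(\cI_A)<0$.
\end{lem}

\begin{proof}
By (R1), $(A\cdot A)=(B\cdot B)$.
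Applying (R2) to $X_k$ and to $A$, we get
\[
2\chi_k(\cI_A)=2\chi_k(O_{X_k})-2\chi_k(O_A)=(B\cdot B)-(\omega\cdot B).
\]
If $(B\cdot B)<0$, then $X_k$ is reducible.
Thus $(F_i\cdot F_i)<0$ for all $i$, and $(\omega\cdot B)\geq0$ by (R3).

If $(B\cdot B)=0$, then $B=cX_k$ with $c>0$, so $X_k$ has no smooth point.
By (R4), $C(K)=\emptyset$.
Hence $g\geq2$, and $(\omega\cdot B)=c(2g-2)>0$.
\end{proof}

\subsection{Geometric reducedness}

\begin{proof}[Proof of Theorem \ref{two}.2]
By Lemma \ref{curve}.3, we need only prove that $Y$ is reduced.
Suppose it is not.
Choose a finite extension $k'/k$ of least degree such that the nilradical $\cN$ of $O_{X_{k'}}$ is nonzero.
We show that $\chi_{k'}(\cN)<0$, contrary to Lemma \ref{positive}.

If $k'=k$, then $\cN=\cI_A$ for $A=\sum F_i$, and Lemma \ref{negative} applies with $B=\sum(m_i-1)F_i$.

If $k'\neq k$, then $p>0$, and there is an intermediate field $k_1$ with $[k':k_1]=p$.
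Write $k'=k_1(\theta)$ with $\theta^p=\alpha\in k_1$.
By the choice of $k'$, the curves $X_k$ and $Z:=X_{k_1}$ are reduced.
We identify the underlying spaces of $X_k$, $Z$, and $X_{k'}$, so that
\[
\cN\subset O_{X_{k'}}=O_Z\oplus O_Z\theta\oplus\dots\oplus O_Z\theta^{p-1}.
\]
Let $L_i$ be the local ring of $Z$ at the generic point of $F_i$; it is a field.
The corresponding local ring of $X_{k'}$ is $L_i[T]/(T^p-\alpha)$.
This is a field if $\alpha\notin L_i^p$, and is isomorphic to $L_i[\varepsilon]/(\varepsilon^p)$ if $\alpha\in L_i^p$.
Let $A$ be the sum of the $F_i$ with $\alpha\notin L_i^p$, and $B$ the sum of the others.
Then $X_k=A+B$, and the $O_Z$-module $\cN$ has rank $0$ at the generic points of $A$ and rank $p-1$ at those of $B$.
We have $B\neq0$, because $\cN$ is a nonzero submodule of a free module over the reduced curve $Z$.
Also $X_k$ is not smooth at the generic points of $B$.
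So $\chi_k(\cI_A)<0$ by Lemma \ref{negative}.

If $\sum_j f_j\theta^j$ is a local section of $\cN$, every $f_j$ vanishes at the generic points of $A$.
The curve $A_{k_1}$ is Cohen--Macaulay, so it has no embedded points, and therefore $f_j\in\cI_A\otimes_kk_1$.
Omitting the constant term defines an $O_Z$-linear map
\begin{equation}
\label{embedding}
\cN\longrightarrow(\cI_A\otimes_kk_1)^{\oplus(p-1)},\qquad
\sum_{j=0}^{p-1}f_j\theta^j\longmapsto(f_1,\dots,f_{p-1}).
\end{equation}
Its kernel is $\cN\cap O_Z$, which is zero because $Z$ is reduced.
Its source and target have the same rank at every generic point, so its cokernel has finite length.
Hence
\[
p\,\chi_{k'}(\cN)=\chi_{k_1}(\cN)\leq(p-1)\chi_k(\cI_A)<0.\qedhere
\]
\end{proof}

\section{Stable models of pointed curves}
\label{stablesection}

It remains to pass between nodal regular models and stable models.
We now allow $O_K$ to be arbitrary, and assume $2g+r-2>0$.
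We first recall the usual descent from the strict henselization.

\begin{lem}
\label{descent}
If $(C,D)$ has stable reduction over $K^{sh}$, then it has stable reduction over $K$.
\end{lem}

\begin{proof}
By a limit argument, there is a stable model $(\cC,\cD)$ over a discrete valuation ring $O'\subset O_K^{sh}$ which is a localization of an \'etale $O_K$-algebra.
The scheme $\Spec(O'\otimes_{O_K}O')$ is normal, and its generic fiber is dense.
By the finiteness in (S1), the canonical isomorphism between the generic fibers of the two pull-backs of $(\cC,\cD)$ extends uniquely over this scheme.
The extension satisfies the cocycle condition by density.
This descent datum preserves the ample sheaf $\omega_{\cC/O'}(\cD)$, so it is effective (\cite[Theorem 6.1/7]{BLR}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The condition on $J$ depends only on the action of $I_K$, by \ref{criterion}.
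The divisor $D$ is unramified if and only if $D_{K^{sh}}$ consists of $K^{sh}$-rational points.
By Lemma \ref{descent}, we may therefore assume that $O_K$ is strictly henselian.

Suppose that $(C,D)$ has a stable model $(\cC,\cD)$.
Then $D$ is unramified, since $\cD$ is finite \'etale over $O_K$.
The minimal desingularization of $\cC$ replaces each non-regular point by a chain of projective lines of multiplicity one, and is a regular model with nodal geometric special fiber (\cite[Corollary 10.3.25]{Liu}).
For this model $a+t=g$ by Lemma \ref{curve}.3.
Hence $J$ has stable reduction by Theorem \ref{two}.1.

Conversely, suppose that $J$ has stable reduction and that $D$ consists of $r$ rational points.
Since $2g+r-2>0$, we have $g\geq2$ or $C(K)\neq\emptyset$.
By Theorem \ref{two}, a minimal regular model of $C$ has nodal geometric special fiber.
By (R4), the points of $D$ extend to sections of its smooth locus.
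If two of these sections meet, blow up their common point, which is a smooth $k$-point of the fiber.
The new model is regular with nodal geometric special fiber.
The intersection multiplicity of the two sections drops by one, and that of no other pair increases.
After finitely many steps, the $r$ sections are disjoint.

Since $k$ is separably closed, each component of the special fiber has infinitely many smooth $k$-points, and they lift to sections by Hensel's lemma.
Add three such sections through each component, keeping all sections disjoint.
The result is a stable pointed curve.
Forgetting the added sections one at a time by (S2), we obtain a stable curve over $O_K$ with generic fiber $(C,D)$.
\end{proof}

\end{document}
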